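# Almost optimal deterministic algorithms for integer polynomial gcds and bivariate systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the worst-case cost of solving a system of two coprime polynomials in $\mathbb Z[x,y]$ of degree at most $d$ and bitsize at most $\tau$. For every $\epsilon>0$, we compute a separating linear form, the number of solutions and a rational univariate representation deterministically in $\tilde O_B(d^{4+\epsilon}+d^{3+\epsilon}\tau)$ bit operations. Up to $d^\epsilon$, this is the best known bound on the size of the output. The best published bounds are $\tilde O_B(d^6+d^5\tau)$ in the worst case and $\tilde O_B(d^5+d^4\tau)$ in the Las-Vegas setting.

The main step is a univariate result. We compute the gcd of two integer polynomials of degree $n$ and bitsize $\tau$ deterministically in $\tilde O_B(n^{2+\epsilon}+n^{1+\epsilon}\tau)$ bit operations. The classical deterministic bound is $\tilde O_B(n^2\tau)$, and the new one matches the randomized modular algorithm up to $n^\epsilon$.

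## 1 Introduction

A bivariate system is commonly solved by finding a linear form $x+ay$ that is injective on its complex solutions, and then expressing the coordinates of the solutions as rational functions of this form. The form is called *separating*, and a standard format for the result is the rational univariate representation (RUR) of Rouillier [16]. For input degree $d$ and bitsize $\tau$, the RUR has total size $\tilde O(d^4+d^3\tau)$ [4].

Bouzidi, Lazard, Moroz, Pouget and Rouillier [2] computed a separating form in $\tilde O_B(d^7+d^6\tau)$ bit operations in the worst case, and in $\tilde O_B(d^5+d^4\tau)$ in expectation. Kobel and Sagraloff [12] lowered the first bound to $\tilde O_B(d^6+d^5\tau)$. Bouzidi et al. [3] obtained these last two bounds for a complete decomposition into RURs. Mehrabi and Schost [14] reached $\tilde O_B(d^{4+\epsilon}+d^{3+\epsilon}\tau)$ with a Monte-Carlo algorithm, whose output is not certified.

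A univariate obstacle stands in the way of a deterministic algorithm of that cost. The resultant has degree $d^2$ and bitsize $\tilde O(d^2+d\tau)$, and its squarefree part is needed. A gcd in degree $n$ and bitsize $\tau$ costs $\tilde O_B(n^2+n\tau)$ with randomization [18, 8], but the best known deterministic bound is $\tilde O_B(n^2\tau)$ [1, 8]. The reason is that about $n\tau$ primes may be unlucky, and trying one costs $n$ operations. For the resultant, this alone amounts to $d^6+d^5\tau$. The more special problem of finding integer roots was recently solved in deterministic softly linear time [7].

**Main results.** Our first result is a deterministic algorithm for gcds and squarefree decompositions in $\mathbb Z[x]$, of complexity $\tilde O_B(n^{2+\epsilon}+n^{1+\epsilon}\tau)$ (Theorem 14). This is almost linear in the input size when $\tau\ge n$. The algorithm never searches for a lucky prime.

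Our second result is a deterministic algorithm of complexity $\tilde O_B(d^{4+\epsilon}+d^{3+\epsilon}\tau)$ for a separating form and a RUR of any zero-dimensional system $\{P,Q\}$, with multiplicities (Theorem 18). No genericity is assumed.

## 2 Overview

To compute $\gcd(f,f')$, we must decide which critical points of $f$, that is, roots of $f'$, have critical value zero. Let $b$ be about $\tau+n\log n$. A nonzero critical value is only known to exceed $2^{-O(nb)}$, and we cannot afford that precision at $n$ points. However, only $O(nb/N)$ critical values are nonzero and smaller than $2^{-N}$. If we knew where these few points were, we could examine them at precision $N$. The difficulty is that they are hidden among the multiple roots of $f$, which may be numerous.

We find them as poles of $f/f'$, since a multiple root of $f$ is not a pole. Suppose that the critical points with value above $2^{-N}$ are known. The remaining poles are determined by $O(nb/N)$ sums of residues. The central step (Section 5.3) computes $12N$ bits of each of these sums, although the well-conditioned critical points are known only to about $b$ bits. It works in a ring with one extra variable in which $f'$ is invertible, and represents huge powers of $2$ by small integer polynomials. From the sums we obtain a polynomial of low degree that is very small near the hidden points. Reducing $f$ modulo a power of it gives a local model of $f$, in which we find all critical values down to $2^{-2N}$ (Section 5.4). After $O(\log n)$ rounds, only the multiple roots remain.

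Representing powers of the radix by small residuals is the idea of Storjohann's high-order lifting [19], and recovering exact residuals from a numerical inverse is as in Wan [21]. We batch these operations with the method of Kedlaya and Umans [10], and we use Pan's approximate factorization [15].

In Section 6, the gcd algorithm finds a line that contains no solution of the system. We then compute resultants modulo primes by power projection. This follows van der Hoeven and Lecerf [9] and Villard [20], except that we project with the trace, which preserves multiplicities. Finally, we find a separating form from distances between roots, as in [12], with the bisection idea of Brand and Sagraloff [5].

## 3 Notation and preliminaries

Complexities count bit operations on a random access machine, and $\tilde O$ and $\tilde O_B$ hide polylogarithmic factors. We fix $0<\epsilon<1$, on which constants may depend. In Sections 4 and 5, $B$ is the least power of two above $n^\epsilon$, and $O^*(T)$ stands for $B^{O(1)}\tilde O_B(T)$, where the exponent of $B$ does not depend on $\epsilon$. After rescaling $\epsilon$, such a bound reads $\tilde O_B(n^\epsilon T)$. We assume that $n$ exceeds a suitable constant, since classical algorithms are softly linear in bounded degree.

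The norm $\|p\|$ of a polynomial is the sum of the moduli of its coefficients. *To precision $N$* means with error at most $2^{-N}$. A real number is known *modulo 1* if it is known up to an unspecified integer. If a polynomial is known modulo 1, so is its product by an integer polynomial $q$, with a loss of $\log\|q\|$ bits.

We write $\operatorname{res}_Z$ for the sum of the residues at the points of a set $Z$, and $\operatorname{res}_U$ when $Z$ is the set of roots of $U$. The polynomial part of a Laurent series is $[\cdot]_+$. If $U$ is monic and $\deg v<\deg U$, then

$$v=\Big[U\sum_{i<\deg U}c_i\,x^{-i-1}\Big]_+,\qquad c_i=\operatorname{res}_U(x^iv/U).\tag{1}$$

**Approximate arithmetic.** A polynomial is *tame* if it is monic and its roots lie in the unit disc. The quotient and remainder of $p$ by a tame polynomial have norm at most $2^{O(\deg p)}\|p\|$. Consider polynomials of degree at most $k$ and norm at most $2^N$, with $N\ge k$. Products, division by a tame polynomial, and evaluation at $k$ points of the unit disc can be done to precision $N$ in $\tilde O_B(kN)$; see [11] and [12, App. B].

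**Approximate factorization.** We first move the roots into a small disc.

**Lemma 1.** *Let $p\neq0$ have degree $k$ and (Gaussian) integer coefficients of bitsize $N$. In $\tilde O_B(k(N+k))$, we can find a dyadic $a$ of bitsize $O(\log k)$ such that all roots of*
$$p^\flat(x)=(12k^2x)^k\,p\big(a+1/(12k^2x)\big)$$
*have modulus at most $1/4$, and compute $p^\flat$. The linear map $p\mapsto p^\flat$ and its inverse have norm $2^{O(k\log k)}$.*

*Proof.* Let $m=\max_{[-1,1]}|p|$. Round the points $\cos(j\pi/4k)$ within $1/(10k^2)$, and let $a$ maximize $|p|$ among them. The inequalities of Bernstein and Markov give $|p(a)|\ge m/2$ and $|p^{(j)}(a)|\le k^{2j}m$. For $|z|\le1/(3k^2)$, we get $|p(a+z)-p(a)|\le(e^{1/3}-1)m<m/2$, so $p(a+z)\ne0$. The cost is that of a multipoint evaluation and a Taylor shift. ∎

Pan's theorem ([15]; see [13, Thm. 2]) states the following. If $p$ has degree $k$ and its roots lie in the unit disc, and if $N\ge k\log k$, then in $\tilde O_B(kN)$ one can compute numbers $z_j$ such that $\|p-\operatorname{lc}(p)\prod(x-z_j)\|\le2^{-N}\|p\|$. Applying it to $p^\flat$ removes the hypothesis on the roots.

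**Lemma 2.** *For $p\ne0$ of degree at most $k$ and $N\ge k\log k$, we can compute in $\tilde O_B(kN)$ a product $\hat p$ of explicit factors of degree at most one, with $\|p-\hat p\|\le2^{-N}\|p\|$.*

**Products of powers.** The next lemma is due to Kedlaya and Umans [10]. We recall its proof in the form that we need.

**Lemma 3.** *Let $r$ be a constant, and let $a_1,\dots,a_r\in\mathbb Z[X,Y]$ have partial degrees less than $D_1,D_2$ and bitsize at most $\beta$. Let $\mathcal M$ be the matrix whose columns are the coefficient vectors of the products $\prod a_j^{e_j}$, $0\le e_j<B$. The product of $\mathcal M$, or of its transpose, by an integer vector of bitsize at most $\beta$ costs $B^{O(1)}\tilde O_B((D_1D_2+B^r)\beta)$. The exponent of $B$ does not depend on $r$.*

*Proof.* The result has bitsize $\tilde O(B\beta)$, so we compute it modulo the first $\tilde O(B\beta)$ primes $p>rB\max(D_1,D_2)$. Modulo $p$, evaluation and interpolation on a grid of size $rBD_1\times rBD_2$ replace $\mathcal M$ by the matrix $V=(\prod_j a_j(\gamma)^{e_j})_{\gamma,e}$, where $\gamma$ ranges over the grid.

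Lift the $a_j(\gamma)$ and the vector to $[0,p)$. Over $\mathbb Z$, the product by $V$ or $V^T$ now has bitsize $\tilde O(B)$, so it is determined modulo the primes $p'$ up to some bound in $\tilde O(B)$. Modulo $p'$, each row of $V$ is a row of the $r$-th tensor power of the $p'\times B$ Vandermonde matrix. That tensor power, or its transpose, is applied one variable at a time in $\tilde O_B(B^{r+1})$. ∎

## 4 Two high-precision tools

### 4.1 Remainders

**Lemma 4.** *Let $n\log n\le b\le N\le n^{O(1)}b$. Let $U$ be real and tame, of degree $k\le2n$, with dyadic coefficients of $O(N)$ bits. The following can be computed in $O^*(kN+nb)$.*

1. *For $p\in\mathbb Z[x]$ of degree at most $2n$ and bitsize $O(b)$: the remainder $p\bmod U$, to precision $N$.*
2. *For real $v$ with $\deg v<k$ and $\|v\|\le2^N$: all the numbers $\operatorname{res}_U(x^iv/U)$, $0\le i\le2n$, modulo 1, to precision $b$.*

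*Proof.* Let $r$ be minimal with $B^r>2n$. By repeated squaring, compute approximations $a_j$ of $x^{B^j}\bmod U$, $j<r$, to precision $CBN$. They have norm $2^{O(n)}$. Let $e_j$ be the digits of $i$ in base $B$. For a large enough constant $C$, the remainders of $x^i$ and $\prod a_j^{e_j}$ modulo $U$ differ by at most $2^{-4N}/\max(1,\|p\|)$.

Cutting the coefficients into blocks of $b$ bits, write $a_j=a_j^*(x,2^{-b})$. Here $a_j^*\in\mathbb Z[x,Y]$ has bitsize $O(b)$ and degree $O(BN/b)$ in $Y$.

For the first claim, compute $\sum_ip_i\prod_j(a_j^*)^{e_j}$ by Lemma 3, substitute $Y=2^{-b}$, and reduce modulo $U$. The polynomial being reduced has degree $O(Bk)$.

For the second claim, we must apply to all products $\prod(a_j^*)^{e_j}$ the linear form
$$x^cY^{c'}\mapsto2^{-bc'}\operatorname{res}_U(x^cv/U).$$
Only $c=O(Bk)$ occurs, so these residues come from one division. The products have integer coefficients and norm $2^{O(Bb)}$. We may therefore replace each value of the form by the first $O(Bb)$ bits of its fractional part. The transposed case of Lemma 3 then applies. ∎

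### 4.2 Hankel systems

**Lemma 5.** *Let $N\ge k\log k$. The following can be computed in $\tilde O_B(kN)$.*

1. *Given real $h_0,\dots,h_{2k}$ of modulus at most 1: a polynomial $u=\sum_{j\le k}u_jx^j$ with $1/2\le\|u\|\le1$ and $|\sum_ju_jh_{i+j}|\le2^{1-N}$ for all $i<k$.*
2. *Given a real tame $U$ of degree $k$, and a real $p$ of smaller degree with $\|p\|,\|p^{-1}\bmod U\|\le2^N$: the inverse $p^{-1}\bmod U$, to precision $N$.*

*Proof.* Let $H=(h_{i+j})_{0\le i,j\le k}$ be real with entries at most $2^N$. Put $h_j'=h_j+\mathrm i\,2^{-N}/(j+1)$ and $H'=(h'_{i+j})$. We show that the last column of $H'^{-1}$ can be computed to any precision in $O(N)$ within the stated time.

Both claims follow from this. For the first, normalize that column. For the second, take the matrix of order $k$ with $h_j=\operatorname{res}_U(x^jp/U)$. By (1), its inverse has norm $2^{O(N)}$ and last column $p^{-1}\bmod U$. It then suffices to replace $N$ by a large constant multiple.

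*Conditioning.* The least eigenvalue of the Hilbert matrix is $2^{-O(k)}$, so $\operatorname{Im}(v^*H'v)\ge2^{-O(N)}v^*v$ for all $v$. Hence all leading principal submatrices of $H'$ have inverses of norm $2^{O(N)}$. This persists under perturbations of size $2^{-CN}$, for a constant $C$.

Run Euclid's algorithm, with monic remainders, on $r_0=x^{2k+1}$ and $r_1=\sum_jh_j'x^{2k-j}/h_0'$. Since the leading minors are nonzero, the first $k$ quotients are linear [6]. Write $r_{j+1}=s_jr_0+t_jr_1$. Expanding $r_{j+1}/r_0$ at infinity shows that $t_j/h_0'$ is the last column of the inverse of the leading submatrix of order $j+1$. Thus the matrix $T_j$ that sends $(r_0,r_1)$ to $(r_j,r_{j+1})$ has norm $2^{O(N)}$. Its determinant is $\operatorname{lc}(t_j)$, which is $h'_0$ divided by a Schur complement of modulus at most $2^{O(N)}$. So $T_j^{-1}$ also has norm $2^{O(N)}$. The same bounds hold for all monic pairs of the same degrees within $2^{-O(N)}$ of $(r_0,r_1)$.

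Applying $T_j^{-1}$ shows that every monic pair near $(r_j,r_{j+1})$, of the same degrees, is the $j$-th remainder pair of a pair near $(r_0,r_1)$. Hence the transition matrix from step $j$ to step $j+t$ is a holomorphic function of the pair at step $j$, bounded by $2^{O(N)}$ on a polydisc of radius $2^{-O(N)}$. By Cauchy's estimates, it has Lipschitz constant $2^{O(N)}$ on half of that polydisc.

*Algorithm.* The half-gcd algorithm [8, Ch. 11] computes this transition matrix from $O(t)$ leading coefficients, with two recursive calls and $O(1)$ products of degree $O(t)$. Run it at working precision $P$, setting the coefficients known to be 0 or 1 to these values. By the Lipschitz bound, the error $e(t)$ of a call satisfies
$$e(t)\le2^{O(N)}\big(e(\lceil t/2\rceil)+2^{-P}\big),\qquad e(1)\le 2^{O(N)-P}.$$
So $e(k)\le2^{O(N\log k)-P}$. A suitable $P\in O(N\log k)$ gives the required accuracy and keeps all computed pairs inside the polydiscs. ∎

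## 5 Univariate gcd

Let $f\in\mathbb Z[x]$ have degree $n$ and all its roots in $|x|\le1/4$. By the Gauss–Lucas theorem, its critical points lie there too. Let $b\ge n\log n$ be an integer with $\|f\|,\|f'\|\le2^b$. Put
$$N_l=2^lC_0b,\qquad k_l=\lfloor3nb/N_l\rfloor,$$
where $C_0$ is a sufficiently large absolute constant. Critical points are counted with multiplicity.

### 5.1 Critical values

**Lemma 6.** *At most $k_l$ critical points $\gamma$ satisfy $0<|f(\gamma)|\le2^{1-N_l}$.*

*Proof.* The polynomial $\operatorname{Res}_x(f',f-Y)=\operatorname{lc}(f')^n\prod_\gamma(f(\gamma)-Y)$ has integer coefficients. Its lowest nonzero coefficient shows that the product of the nonzero $|f(\gamma)|$ is at least $2^{-nb}$. Each is at most $2^b$. So the number in question is at most $2nb/(N_l-1)$. ∎

An *$N$-cell* is a connected component of $\{x\in\mathbb C:|f'(x)|<2^{-N}\}$.

**Lemma 7.** *Let $N\ge N_0$.*

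1. *Each $N$-cell contains a critical point and lies in $|x|<1/3$. The total perimeter of the $N$-cells is at most $n^{-2}$. On the closure of a cell, $f$ varies by at most $2^{-N}n^{-2}$.*
2. *Let $\Omega$ be a union of $N$-cells. Write $f'=EQ$, where $E$ is monic and has as roots the critical points in $\Omega$. Then $|E|\le2^N|f'|$ on $\Omega$. If a rational function $h$ has no pole in $\overline\Omega$, then $h/Q\bmod E$ and $h\bmod E$ have norm at most $2^{N+O(b)}\sup_\Omega|h|$.*

*Proof.* By the maximum and minimum principles, a cell is simply connected and contains a root of $f'$. Since $|\operatorname{lc}(f')|\ge1$, the cells are covered by the discs of radius $\varrho=2^{-N/n}\le n^{-C_0}$ around the critical points. Their boundaries lie on a real algebraic curve of degree less than $2n$. By Crofton's formula, this curve has length at most $2\pi n\varrho$ in each disc. Integrating $f'$ along the boundary of a cell bounds the variation of $f$ there, and the maximum principle extends the bound inside.

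On $\partial\Omega$ we have $|E|\le1$, so $|Q|\ge2^{-N}$. As $Q$ has no zero in $\Omega$, this holds throughout $\Omega$. The bound on $h/Q\bmod E$ follows from (1), with $c_i=\frac1{2\pi\mathrm i}\oint_{\partial\Omega}x^ih/f'\,dx$. For $h\bmod E$, replace $h$ by $hQ$ and use $\|Q\|\le2^{O(b)}$. ∎

The algorithm proceeds by levels. It uses an integer $K\ge24$, with $K\in O(B)$, which is fixed in the proof of Proposition 10.

**Definition 8.** *The **data of level $l$** consist of the following, for each $0\le j\le l$.*

- *A threshold $\delta_j\in[2^{-N_j},2^{1-N_j}]$ at distance at least $2^{-N_j}/(4n)$ from the moduli of all critical values.*
- *An approximation to precision $KN_j/4$ of the real monic polynomial $E_j$ whose roots are the critical points with $\delta_j<|f(\gamma)|<\delta_{j-1}$. Here $\delta_{-1}=\infty$.*

*The set of **pending** critical points is $Z_l=\{\gamma:|f(\gamma)|<\delta_l\}$. The other critical points form the set $Z_l^c$.*

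By Lemma 6, $N_j\deg E_j\in O(nb)$. By Lemma 7, $|f|$ crosses none of the thresholds $\delta_0,\dots,\delta_j$ on an $N_j$-cell.

### 5.2 Residues modulo 1

Put $A=1+x^{2n}$, and $\phi_t=f^t/A^{t+1}$ for $t\in\mathbb Z$.

**Lemma 9.** *Let $\kappa\in O(B)$, and let $K$ exceed a suitable constant multiple of $\kappa$. From the data of level $l$, we can compute in $O^*(nb)$ the numbers*
$$\operatorname{res}_{Z_l^c}(x^i\phi_t/f')\quad(-\kappa\le t<0),\qquad \operatorname{res}_{Z_l}(x^i\phi_t/f')\quad(0\le t\le\kappa),$$
*for all $0\le i<2n$, modulo 1, to precision $\kappa b$.*

*Proof.* Fix $j\le l$ and write $f'=E_jQ$. The contribution of the roots of $E_j$ is $\operatorname{res}_{E_j}(x^iv_t/E_j)$, where $v_t=\phi_t/Q\bmod E_j$. On the $N_j$-cells of these roots, $|f|\ge2^{-N_j}$ and $|A|\ge1/2$. By Lemma 7, the inverses of $Q$, $f$ and $A$ modulo $E_j$ have norm $2^{O(N_j)}$.

Compute $f\bmod E_j$, $A\bmod E_j$ and $f'\bmod E_j^2$ by Lemma 4(1). The quotient of the last one by $E_j$ is $Q\bmod E_j$. Lemma 5(2) gives the three inverses. Then $O(\kappa)$ modular products give $v_t$ for $|t|\le\kappa$, and Lemma 4(2) gives the residues modulo 1.

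Each operation amplifies errors, including the error on $E_j$, by $2^{O(N_j)}$. So precision $O(\kappa N_j)$ suffices, and the cost is $O^*(N_j\deg E_j+nb)=O^*(nb)$. Summing over $j$ gives the residues over $Z_l^c$ for all $|t|\le\kappa$.

For $t\ge0$, no inverse of $f$ is needed. The same computation, with $f'/\operatorname{lc}(f')$ in place of $E_j$ and $N_0$ in place of $N_j$, gives the sum over all critical points. We subtract to obtain the sum over $Z_l$. ∎

### 5.3 Residues to high precision

Define the linear form
$$\psi(h)=\operatorname{res}_{Z_l}\frac{h\,f}{A^2f'}.$$
The multiple roots of $f$ contribute nothing to it.

**Proposition 10.** *Assume $k_l\ge1$. From the data of level $l$, we can compute $\psi(x^i)$ for $0\le i\le2k_l$, to precision $12N_l$, in $O^*(nb)$. These numbers are real and have modulus less than $1/4$.*

*Proof.* Write $N=N_l$, $k=k_l$ and $\delta=\delta_l$. Note that $N\le3nb$ and $k<n$.

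*Step 1: a ring in which $f'$ is invertible.* Let $\mathcal L$ be the ring of real series $\sum_{j\in\mathbb Z}c_jw^j$ that converge absolutely for $|w|=\delta$. We call $j$ the *order* of a term. Let
$$M=A-f/w,\qquad\mathcal A=\mathcal L[x]/(M).$$
The polynomial $M$ is monic of degree $2n$ in $x$, so we write elements of $\mathcal A$ with degree less than $2n$. Those with integer coefficients form a subring $\mathcal O$.

On the closure of an $N$-cell we have $|A-1|\le9^{-n}$. By Lemma 7 and the gap around $\delta$, we have $|f/A|<\delta$ there if the critical points of the cell are pending, and $|f/A|>\delta$ otherwise. Thus $M$ and $f'$ have no common root when $|w|=\delta$. The inverse of $f'$ modulo $M$ is therefore rational in $w$ with no pole on that circle, and it defines an element $\omega\in\mathcal A$.

Let $\mu(h)\in\mathcal L$ be the coefficient of $x^{2n-1}$ in $h\omega$, and put $m_i=\mu(x^i)=\operatorname{res}_M(x^i/(f'M))$. For $i<2n$, there is no residue at infinity, so $m_i=-\operatorname{res}_{f'}(x^i/(f'M))$. Expanding $1/M$ as a geometric series on each cell gives

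$$m_i=\sum_{t<0}w^{-t}\operatorname{res}_{Z_l^c}\frac{x^i\phi_t}{f'}-\sum_{t\ge0}w^{-t}\operatorname{res}_{Z_l}\frac{x^i\phi_t}{f'}\qquad(i<2n).\tag{2}$$

In particular, $-\psi(x^i)$ is the coefficient of $w^{-1}$ in $m_i$. By (1) and the relation $\mu(x^iM)=0$, with $f=\sum f_jx^j$,

$$\omega=\Big[M\sum_{i<2n}m_ix^{-i-1}\Big]_+,\qquad m_{i+2n}=-m_i+w^{-1}\sum_{j\le n}f_j\,m_{i+j}.\tag{3}$$

These formulas have integer coefficients. The recurrence yields $n$ new terms per polynomial product, and each product loses one order and $O(b)$ bits. Hence, for any constant $C$, Lemma 9 provides in time $O^*(nb)$:

> $(\ast)$ the coefficients of orders $-CB,\dots,CB$ of $\omega$ and of the $m_i$ with $i\le CBn$, modulo 1, to precision $CBb$.

The constant $C$ needed below does not depend on $K$. It determines $\kappa$, and then $K$.

*Step 2: decay.* Call a series *$c$-bounded* if, for every $t\ge0$, its coefficient of order $-c-t$ has modulus at most $2^{-tN/2}$. Integrating over the boundaries of the pending cells in (2) bounds the coefficient of $w^{-t}$ in $m_i$ by $2^N\delta^tn^{-2}$, for $t\ge0$ and $i<2n$. So $|\psi(x^i)|<1/4$, and these $m_i$ are 2-bounded.

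Multiplying by $w^{-1}$, or taking a linear combination of total weight at most $2^{N/2}$, increases $c$ by at most one. By (3), $2^t\omega$ is $O(1)$-bounded for $t\le12N$, and $m_i$ is $O(B)$-bounded for $i\in O(Bn)$.

*Step 3: small representatives of powers of 2.* There is therefore a constant $c$ such that, for all $t\le12N$, the coefficients of $2^t\omega$ of order below $-c$ are at most $2^{-N}$. We can then choose $q_t\in\mathcal O$, with no term of order below $-c$, such that all coefficients of $s_t=2^t\omega-q_t$ have modulus at most 1. For any such choice, put
$$z_t=f's_t=2^t-f'q_t.$$
The first expression shows that the coefficients of $z_t$ are at most $2^{O(b)}$. The second shows that $z_t\in\mathcal O$, that it has no term of order below $-c-1$, and that $z_t\equiv2^t\pmod{f'\mathcal O}$. Since $f'\omega=1$, we obtain the exact congruence

$$z_{t_1}\cdots z_{t_m}\,\omega\equiv2^{t_1+\dots+t_m}\,\omega\pmod{\mathcal O}.\tag{4}$$

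Suppose that $2^t\omega$ is known modulo 1 at orders $-c,\dots,J$, to precision $C'b$, for a large absolute constant $C'$. The representatives in $[-1/2,1/2]$ approximate the coefficients of a valid choice of $s_t$. Multiplying by $f'$ and rounding gives $z_t$ *exactly*, up to order $J-1$.

By (4), the product $z_t^2\omega$ then gives $2^{2t}\omega$ modulo 1, to precision $C'b$, up to order $J-O(1)$. In this product we take $\omega$ from $(\ast)$. By Step 2, its terms below some constant negative order can be dropped. Thus a doubling loses $O(1)$ orders and no precision.

Starting from $t=b$, we obtain in $O(\log n)$ doublings all the $z_t$ with $t=2^jb\le12N$, up to any prescribed order in $O(B)$. The cost is $O^*(nb)$.

*Step 4: all the digits.* Let $0\le j\le12N/b$ and $0\le i\le2k$ have digits $e_\nu$ and $e'_\nu$ in base $B$. Consider the unreduced product
$$\Pi_{i,j}=\prod_\nu(z_{B^\nu b})^{e_\nu}\prod_\nu(x^{B^\nu})^{e'_\nu}.$$
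Let $\ell$ be the linear form that sends $x^aw^s$ to the coefficient of $w^{-1-s}$ in $m_a$. By (2) and (4),
$$\ell(\Pi_{i,j})\equiv-2^{jb}\psi(x^i)\pmod1.$$

The product $\Pi_{i,j}$ has $O(B)$ factors. So it has degree $O(Bn)$ in $x$, it starts at order $-O(B)$, and its part of order $s$ has norm at most $2^{O(Bb)+s}$. By Step 2, $|\ell(x^aw^s)|\le2^{-(s-s_0)N/2}$ for all $s\ge s_0$, where $s_0\in O(B)$. We may therefore truncate every $z_t$, and set $\ell$ to zero, beyond a suitable order in $O(B)$. This changes the result by at most $2^{-3b}$.

The remaining values of $\ell$ are needed only modulo 1, to precision $O(Bb)$, and $(\ast)$ provides them. After a shift of the exponents of $w$, we apply the transposed case of Lemma 3. Its parameters are $D_1D_2\in O(Bn)$, $\beta\in O(Bb)$ and
$$B^r\le B^2\cdot(12N/b)\cdot2k\in O(B^2n).$$
In time $O^*(nb)$, we thus obtain all the numbers $2^{jb}\psi(x^i)$ modulo 1, to precision $2b$. Since $|\psi(x^i)|<1/4$, induction on $j$ determines $\psi(x^i)$ to precision $(j+2)b$. ∎

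### 5.4 The next level

In this subsection, $N=N_{l+1}$ and $k=k_l\ge1$. Let $\Omega'$ be the union of the closures of the $4N$-cells that contain a point $\gamma\in Z_l$ with $|f(\gamma)|\ge2^{-N-1}$.

**Lemma 11.** *From the output of Proposition 10, we can compute in $O^*(nb)$ a real tame polynomial $U$, of degree at most $2k$, such that $|U|\le2^{-N}$ on $\Omega'$.*

*Proof.* The numbers $\psi(x^i)$ are known to precision $6N$. Lemma 5(1) gives $u$ with $|\psi(ux^i)|\le2^{2-6N}$ for $i<k$. The form $\psi$ vanishes on the multiples of the monic polynomial whose roots are the pending points with nonzero critical value. That polynomial is tame, and has degree at most $k$ by Lemma 6. Reducing $h$ modulo it gives

$$|\psi(uh)|\le2^{O(n)-6N}\|h\|\qquad\text{whenever }\deg h\in O(n).\tag{5}$$

Let $\Omega$ be the union of the $2N$-cells that meet $\Omega'$, and write $f'=EQ$ as in Lemma 7. All critical points in $\Omega$ are pending, and $|f|\ge2^{-N-2}$ on $\Omega$. So $v=A^2/f\bmod E$ has norm at most $2^{3N+O(b)}$. Moreover,
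$$\psi(u\,x^ivQ)=\operatorname{res}_E(x^iu/E).$$
By (5) and (1), $\|u\bmod E\|\le2^{O(b)-3N}$. On $\Omega'$, Lemma 7 gives $|E|\le2^{2N}2^{-4N}$. Hence $|u|\le2^{O(b)-2N}$ on $\Omega'$.

Factor $u$ by Lemma 2 with parameter $2N$. Let $U_1$ be the monic factor of $\hat u$ whose roots are those of modulus at most $1/2$. For $|x|\le1/3$, every other root $\beta$ satisfies $|x-\beta|\ge\max(1,|\beta|)/6$. The Mahler measure of $\hat u$ is at least $2^{-k}\|\hat u\|$, so $|U_1(x)|\le2^{O(k)}|\hat u(x)|$.

Let $U$ be the product of $U_1$ and its conjugate, rounded to $O(N)$ bits. The conjugate has modulus at most 1 on $\Omega'$, so $|U|\le2^{O(b)-2N}$ there. The constant in $O(b)$ does not depend on $C_0$, and the claim follows for $C_0$ large. ∎

**Lemma 12.** *Given $U$ and the data of level $l$, the data of level $l+1$ can be computed in $O^*(nb)$. The data of level 0 can be computed within the same bound.*

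*Proof.* Compute $\tilde f\approx f\bmod U^K$ and $g\approx f'\bmod U^K$ to precision $KN$, by Lemma 4. (No reduction is needed if $\deg U^K>n$.) Factor $g$ as $\hat g$ by Lemma 2, with parameter $KN$. The quotients of $f$ and $f'$ by $U^K$ have norm $2^{O(b)}$, so

$$|f-\tilde f|,\ |f'-\hat g|\le2^{-KN/2}\qquad\text{where }|x|\le\tfrac12\text{ and }|U(x)|\le2^{1-N}.\tag{6}$$

Call a root $\beta$ of $\hat g$ a *candidate* if $|\beta|\le1/2$ and the computed value of $|U(\beta)|$ is at most $\frac322^{-N}$. If $g=0$, there are no candidates, and (6) shows that $\Omega'$ is empty. Evaluate $\tilde f$ at the candidates. All these computations have degree $O(Kk)$ and precision $O(KN)$, so they cost $O^*(nb)$.

By (6), every candidate $\beta$ lies in a $4N$-cell. By Lemma 7, $\tilde f(\beta)$ is within $2^{-3N}$ of each critical value of that cell. Conversely, on the boundary of a cell of $\Omega'$,

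$$|\hat g/f'-1|\le2^{-(K/2-4)N}.\tag{7}$$

By Rouché's theorem, such a cell contains as many roots of $\hat g$ as of $f'$, and all of them are candidates.

There are fewer than $n$ candidates. We can therefore choose $\delta_{l+1}\in[2^{-N},2^{1-N}]$ at distance at least $2^{-N}/(3n)$ from all the $|\tilde f(\beta)|$. Every critical value with modulus in $[2^{-N-1},\delta_l)$ is approximated by some $\tilde f(\beta)$, so this threshold has the required gap.

Select the candidates with $\delta_{l+1}<|\tilde f(\beta)|<\delta_l$, and let $\hat E$ be the monic polynomial with these roots. Because of the gaps, they are exactly the roots of $\hat g$ in the union $\Omega''$ of the $4N$-cells of the roots of $E_{l+1}$. For $|x|=1$, the argument principle and an integration by parts give
$$\log\frac{\hat E(x)}{E_{l+1}(x)}=\frac1{2\pi\mathrm i}\oint_{\partial\Omega''}\log\frac{\hat g(t)}{f'(t)}\,\frac{dt}{x-t}.$$
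With (7), this yields $\|\hat E-E_{l+1}\|\le2^{O(n)-(K/2-4)N}\le2^{-KN/4-1}$. We return the real part of $\hat E$, rounded.

For level 0, take $N=N_0$, $\tilde f=f$ and $g=f'$, and omit the test on $U$. The same proof applies, with $\Omega'$ made of all the $4N$-cells. ∎

### 5.5 Squarefree part and gcd

> **Algorithm 1** (Squarefree part)
>
> **Input:** $f\in\mathbb Z[x]$ with all its roots in $|x|\le1/4$.
> **Output:** the squarefree part of $f$.
>
> 1. Compute the data of level $l=0$ (Lemma 12).
> 2. While $k_l\ge1$:
>    - compute $\psi(x^i)$ for $i\le2k_l$ (Proposition 10);
>    - compute $U$ (Lemma 11);
>    - compute the data of level $l+1$ (Lemma 12), and increment $l$.
> 3. Round $\operatorname{lc}(f')\,E_0\cdots E_l$ to an integer polynomial $h$.
> 4. Return the primitive part of $fh/f'$.

**Proposition 13.** *Algorithm 1 is correct and costs $O^*(nb)$. Consequently, the squarefree part $\operatorname{sf}(p)$ of any $p\in\mathbb Z[x]$ of degree $n$ and bitsize $\tau$ can be computed in $O^*(n^2+n\tau)$.*

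*Proof.* When $k_l=0$, Lemma 6 shows that the pending points are exactly the critical points at which $f$ vanishes. So $E_0\cdots E_l$ is the monic associate of $f'/\gcd(f,f')$. Its product by $\operatorname{lc}(f')$ is integral by Gauss's lemma, and it is known with error at most $2^{O(b)-KN_0/4}<1/2$. This proves correctness.

The loop runs $O(\log n)$ times, and each pass costs $O^*(nb)$. For an arbitrary $p$, apply the algorithm to $p^\flat$ with denominators cleared, for which $b\in O(\tau+n\log n)$, and transform the result back. ∎

**Theorem 14.** *For every $\epsilon>0$, the gcd of two polynomials in $\mathbb Z[x]$ of degree at most $n$ and bitsize at most $\tau$, and their squarefree decompositions, can be computed deterministically in $\tilde O_B(n^{2+\epsilon}+n^{1+\epsilon}\tau)$.*

*Proof.* Contents, products and exact quotients take softly linear time. If $c$ is squarefree and $h\ne0$, then $\gcd(c,h)=c\operatorname{sf}(h)/\operatorname{sf}(ch)$ up to a constant. So Proposition 13 computes such gcds.

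Let $p_{\ge m}$ be the product of the irreducible factors of $p$ of multiplicity at least $m$. Starting from $\operatorname{sf}(p)$, Yun's algorithm [22] computes all the $p_{\ge m}$. Its $m$-th step takes the gcd of $p_{\ge m}$ and a polynomial of smaller degree, both of bitsize $O(n+\tau)$. Since $\sum_m\deg p_{\ge m}\le n$, the total cost is within the bound. Finally, for primitive $p$ and $q$, we have $\gcd(p,q)=\prod_m\gcd(p_{\ge m},q_{\ge m})$, and the same count applies. ∎

## 6 Bivariate systems

Let $P,Q\in\mathbb Z[x,y]$ be nonconstant and coprime, of total degree at most $d\ge2$ and bitsize at most $\tau$. We write $\mathsf C$ for $\tilde O_B(d^{4+\epsilon}+d^{3+\epsilon}\tau)$.

An integer $a$ is *admissible* if $P_a=P(t-ay,y)$ and $Q_a=Q(t-ay,y)$ have their degree in $y$ equal to their total degree. At most $2d$ integers are not admissible. We recall from [4] that
$$R(t,s)=\operatorname{Res}_y(P_s,Q_s)=L(s)\prod_{(\alpha,\beta)}(t-\alpha-s\beta)^{m(\alpha,\beta)},$$
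where $(\alpha,\beta)$ ranges over the solutions and $m$ denotes the multiplicity. The polynomial $R$ has degree $O(d^2)$ and bitsize $\tilde O(d^2+d\tau)$.

For admissible $a$, the polynomial $R_a=R(t,a)$ is the resultant of $P_a$ and $Q_a$, and $L(a)\ne0$. Put
$$S_a=R_a\sum_{(\alpha,\beta)}\frac{m(\alpha,\beta)\,\beta}{t-\alpha-a\beta}.$$
Then $L(a)S_a=L'(a)R_a-L(a)\,\partial_sR(t,a)$. If $a$ has bitsize $O(\log d)$, it follows that $R_a$ and $L(a)S_a$ are integer polynomials of bitsize $\tilde O(d^2+d\tau)$.

### 6.1 Resultant

**Proposition 15.** *For an admissible $a$ of bitsize $O(\log d)$, the polynomials $R_a$ and $S_a$ can be computed deterministically in time $\mathsf C$.*

*Proof.* *A line without solutions.* Evaluate $P_a$ and $Q_a$ at $t=0,\dots,d^2$, by multipoint evaluation in batches of $d$ points. This costs $\tilde O_B(d^4+d^3\tau)$. Test each resulting pair for coprimality by Theorem 14, at cost $\tilde O_B(d^{1+\epsilon}(d+\tau))$ per pair. Since $\deg R_a\le d^2$, some pair is coprime. After a translation of $t$, which we undo at the end, we have $R_a(0)\ne0$.

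*Traces.* Put $F=X^{\deg P}P_a(1/X,Y/X)$, scaled to be monic in $Y$, and define $G$ from $Q_a$ in the same way. The leading forms of $F$ and $G$ correspond to $P_a(0,y)$ and $Q_a(0,y)$, so they are coprime. The common zeros of $F$ and $G$ with $X\ne0$ are the images $(1/t,y/t)$ of the solutions, with the same multiplicities. Let $\operatorname{Tr}$ be the trace of $\mathbb Q[X,Y]/(F,G)$. Then

$$\frac{R_a'}{R_a}=-\sum_{j\ge0}\operatorname{Tr}(X^{j+1})\,t^j,\qquad\frac{S_a}{R_a}=c-\sum_{j\ge0}\operatorname{Tr}(YX^j)\,t^j,\tag{8}$$

where the constant $c$ accounts for the zeros with $X=0$.

The polynomial $G$ is invertible in $\mathbb Q((1/X))[Y]/(F)$. Let $\rho(h)$ be the coefficient of $X^{-1}Y^{\deg F-1}$ in $h/G$. Up to sign, this is the global residue. It vanishes on the ideal $(F,G)$, and the trace formula [17] reads
$$\operatorname{Tr}(h)=\rho\big(h\,(F_YG_X-F_XG_Y)\big).$$
Moreover, take polynomial parts with respect to $X$. Then $h-G[h/G]_+\bmod F$ is a representative of $h$ modulo $(F,G)$, of total degree less than $2d$.

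*Modular computation.* Let $p>d^2$ be a prime that divides neither $R_a(0)$ nor the leading coefficients of $P_a$ and $Q_a$. A univariate resultant modulo $p$ tests this and gives $R_a(0)\bmod p$. The formulas for $\rho$, for the trace and for the representatives reduce modulo $p$.

After the substitution $Y=XY'$, these formulas only involve power series in $1/X$ modulo a monic polynomial in $Y'$, and $1/G$ is obtained by Newton iteration. So a product of two representatives is reduced in $\tilde O(d^2)$ field operations. Likewise, for $m\ge d$, the table of the $\rho(X^iY^j)$ with $i,j\le m$ costs $\tilde O(m^2)$: it is read from the expansion of $(G^{-1}\bmod F)/F$ in $1/Y$.

Take $B=\lceil d^\epsilon\rceil$, and let $r$ be minimal with $B^r>d^2$. Compute representatives $a_\nu$ of $X^{B^\nu}$, for $\nu<r$, and the table with $m\in O(Bd)$. Lift them to $\mathbb Z$. The transposed case of Lemma 3 gives $\operatorname{Tr}(X^j)$ and $\operatorname{Tr}(YX^j)$ modulo $p$, for all $j\le d^2$, in $B^{O(1)}\tilde O_B(d^2\log p)$.

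By (8), a power series exponential gives $R_a\bmod p$. A product then gives $S_a-cR_a\bmod p$, whose degree is at most $d^2$. If $p\nmid L(a)$, its remainder by $R_a$ is $S_a\bmod p$.

Only $\tilde O(d^2+d\tau)$ primes are excluded, and as many suffice for Chinese remaindering. We reconstruct $R_a$ first, which reveals $L(a)$, and then $L(a)S_a$. Rescaling $\epsilon$ gives the bound. ∎

### 6.2 Separating linear form

**Lemma 16.** *Let $f\in\mathbb Z[x]$ be squarefree, of degree $n$ and bitsize $O(b)$, with $b\ge n\log n$. For $\lambda\le b$, all distances between roots of $f$ can be computed with relative error $2^{-\lambda}$ in $O^*(nb+n^2\lambda)$.*

*Proof.* The substitution of Lemma 1 multiplies each distance by an explicit factor, which depends on the moduli of the two new roots. These moduli are at least $2^{-O(b)}$. We may therefore assume that $f$ is as in Section 5. Run Algorithm 1. No point is pending at its last level.

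Let $N=N_l$, and let $\alpha$ be a root with $2^{-4N}\le|f'(\alpha)|<2^{-2N}$. On the $N$-cell of $\alpha$ we have $|f|\le2^{-N}n^{-2}$, so the critical points of this cell are pending. Let $U=\prod_{j>l}E_j$, of degree at most $k_l$. By Lemma 7, $|U(\alpha)|\le2^{-N}$.

Proceed as in Lemma 12, but factor $\tilde f$ instead of $g$, and keep the candidates $\beta$ with $|g(\beta)|\ge2^{-4N-1}$. We have (6), and $|f''|\le2^N$ on the unit disc. Rouché's theorem on circles of radius $2^{-6N}$ then shows two things. Every such $\alpha$ is within $2^{-6N}$ of a kept candidate. Every kept candidate is within $2^{-6N}$ of a root, whose distance to the other roots is at least $2^{-5N-3}$.

Roots with $|f'(\alpha)|\ge2^{-2N_0}$ are obtained in the same way from $f$ itself, with $N=N_0$. At the last level, no root has $|f'(\alpha)|<2^{-2N}$, because no point is pending. So every root is found, at most $O(\log n)$ times, at total cost $O^*(nb)$.

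To compare two approximations, read their digits with doubling precision until their difference has $\lambda+O(1)$ significant bits, or until their error discs are seen to meet. The second case identifies duplicates, and costs $O^*(nb)$ in total. For distinct roots $\alpha,\alpha'$, the cost is $\tilde O_B(\lambda+\log(1/|\alpha-\alpha'|))$. These logarithms are positive, and their sum is $O(nb)$ because the discriminant is a nonzero integer. ∎

**Proposition 17.** *An admissible integer $a\in O(d^8)$ such that $x+ay$ is separating can be computed deterministically in time $\mathsf C$.*

*Proof.* Choose admissible $a_1<a_2$ in $[0,2d+1]$. Compute $R_{a_1}$ and $R_{a_2}$, and their squarefree parts. By Lemma 16, compute the lists $\Delta_1$ and $\Delta_2$ of the distances between their roots, as floating-point numbers with $O(\log d)$ significant bits. This costs $\mathsf C$, and each list has fewer than $d^4/2$ entries.

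Suppose that $a>a_2$ is not separating. Then two solutions differ by a vector $(-a\eta,\eta)$ with $\eta\ne0$, and their images under $x+a_iy$ differ by $(a_i-a)\eta$. So
$$\theta(a)=\frac{a-a_1}{a-a_2}$$
is the ratio of a distance in $\Delta_1$ to a distance in $\Delta_2$.

For $a_2<a\le a_2+d^8$, the numbers $\theta(a)$ decrease, are at most $2d+2$, and differ by at least $d^{-16}$. Cut the real line at the midpoints between them, which assigns an interval to each $a$. Each pair in $\Delta_1\times\Delta_2$ puts one mark on the integer whose interval contains its computed ratio. Each non-admissible integer also receives a mark. With enough significant bits, every non-separating $a$ in the range is marked. There are fewer than $d^8/4+2d<d^8$ marks.

Once the lists are sorted, the marks in a range of integers can be counted in $\tilde O_B(d^4)$, by two binary searches per entry of $\Delta_2$. Bisect the range, always keeping a half that has fewer marks than integers. After $O(\log d)$ steps, an unmarked integer remains. ∎

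## 7 Wrap up

**Theorem 18.** *Let $P,Q\in\mathbb Z[x,y]$ be coprime, of total degree at most $d$ and bitsize at most $\tau$. For every $\epsilon>0$, the following can be computed deterministically in $\tilde O_B(d^{4+\epsilon}+d^{3+\epsilon}\tau)$ bit operations:*

- *a separating linear form $x+ay$, with $a$ an integer of bitsize $O(\log d)$;*
- *the number of distinct complex solutions;*
- *a rational univariate representation of the solutions, with their multiplicities.*

*Proof.* Compute $a$ by Proposition 17, and $R_a$ and $S_a$ by Proposition 15. These polynomials have degree at most $d^2$ and bitsize $\tilde O(d^2+d\tau)$. So Theorem 14 gives $D=\gcd(R_a,R_a')$ and the squarefree decomposition of $R_a$ within the bound.

Since the form is separating, the roots of $R_a/D$ correspond bijectively to the solutions, and their multiplicities in $R_a$ are those of the solutions. By the definition of $S_a$, the polynomial $D$ divides it. Put $f_1=R_a'/D$ and $f_y=S_a/D$. At the root $t=\alpha+a\beta$, we have $f_1(t)\ne0$ and $f_y(t)/f_1(t)=\beta$. The solutions are thus the points
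$$\Big(t-a\,\frac{f_y(t)}{f_1(t)},\ \frac{f_y(t)}{f_1(t)}\Big),\qquad R_a(t)=0.\qquad∎$$

In particular, a given admissible form $x+a'y$ of bitsize $O(\log d)$ can be tested within the same bound. It is separating exactly when $\deg\operatorname{sf}(R_{a'})$ equals the number of solutions.

## 8 Conclusion

Up to an arbitrarily small power of the degree, the best known randomized bounds for gcds in $\mathbb Z[x]$ and for rational parameterizations of bivariate systems can be reached deterministically. In both problems, the search for a lucky prime can be avoided.

The algorithms are of theoretical interest only, since the method of Kedlaya and Umans carries very large constants. That method is also the sole source of the factors $n^\epsilon$ and $d^\epsilon$. Whether they can be replaced by polylogarithmic factors remains open.
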